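\documentclass[11pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\av}[2]{\|#1\|_{#2;\overline{dx}}}
\newcommand{\nn}[2]{\|#1\|_{#2;\nu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Local boundedness without iteration]{Local boundedness for
degenerate quasilinear equations without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local boundedness theorem of Monticelli,
Rodney and Wheeden for degenerate quasilinear equations with rough
coefficients. We multiply the solution by a high power of one cutoff
function, truncate the product, and integrate a first order
differential inequality. No iteration is involved, and several
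hypotheses of the original theorem turn out to be unnecessary.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Our aim is to give a short, self-contained proof of the main theorem of
Monticelli, Rodney and Wheeden \cite[Theorem 1.2]{MRW1}. That theorem
is an interior $L^\infty$ estimate for weak solutions of
\begin{equation}\label{eq}
\operatorname{div}\big(A(x,u,\nabla u)\big)=B(x,u,\nabla u)
\end{equation}
in an open set $\Omega\subset\R^n$, when ellipticity is measured by a
matrix which may be both singular and discontinuous.

Fix $1<p<\infty$ and a measurable, symmetric, nonnegative semidefinite
matrix $Q(x)$ with $|Q|\in L^{p/2}_{loc}(\Omega)$. The structural
conditions are that, for a.e.\ $x$ and all $(z,\xi)\in\R\times\R^n$,
\begin{equation}\label{struct}
\begin{cases}
A(x,z,\xi)=\sqrt{Q(x)}\,\tilde A(x,z,\xi),\\
\xi\cdot A(x,z,\xi)\ge a^{-1}|\sqrt{Q(x)}\,\xi|^p-h|z|^p-g,\\
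|\tilde A(x,z,\xi)|\le a|\sqrt{Q(x)}\,\xi|^{p-1}+b|z|^{p-1}+e,\\
|B(x,z,\xi)|\le c|\sqrt{Q(x)}\,\xi|^{\psi-1}+d|z|^{p-1}+f.
\end{cases}
\end{equation}
Here $a>1$ and $\psi\in(1,p+1)$ are constants, while $b,c,d,e,f,g,h$
are nonnegative measurable functions of $x$.

For $Q=\mathrm{Id}$ and $\psi=p$, local boundedness goes back to Serrin
\cite{S}. Sawyer and Wheeden \cite{SW1,SW2} treated linear equations
with rough degenerate $Q$, taking as axioms a Sobolev inequality and
the existence of nested sequences of cutoff functions. The theorem in
\cite{MRW1} contains both results. Its proof, the only one we know of
in this generality, is a Moser iteration supported by product and chain
rules for degenerate Sobolev spaces. The later papers
\cite{MRW2,DFMRZ} also follow Moser's method. De Giorgi's iteration has
been applied to degenerate equations of more special form, locally in
\cite{KRSS} and for Dirichlet problems in \cite{CR,MR}. For uniformly
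elliptic linear equations without lower order terms, Wang \cite{W}
gives a short version of it based on induction over shrinking balls.

We now describe the setting. Write $D=\sqrt Q\,\nabla$. An element of
$W^{1,p}_Q(\Omega)$ is a pair $(u,\nabla u)$ for which there are
$\phi_i\in\Lip_{loc}(\Omega)$ with
\begin{equation}\label{rep}
\phi_i\to u\quad\text{and}\quad D\phi_i\to Du:=\sqrt Q\,\nabla u
\qquad\text{in }L^p(\Omega).
\end{equation}
The second member of the pair need not be determined by the first. Let
$\Lip_0(E)$ be the class of Lipschitz functions whose support is a
compact subset of $E$. The pair is a \emph{weak solution} of \eqref{eq}
if
\begin{equation}\label{weak}
\int_\Omega\big[D\varphi\cdot\tilde A(x,u,\nabla u)
+\varphi B(x,u,\nabla u)\big]\,dx=0
\qquad\text{for all }\varphi\in\Lip_0(\Omega),
\end{equation}
the compositions being understood to be measurable. Note that
$D\varphi\cdot\tilde A=\nabla\varphi\cdot A$.

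Let $\rho$ be a quasimetric on $\Omega$ with measurable balls, and fix
one ball $B_r=\{x\in\Omega:\rho(x,y)<r\}$ with $0<|B_r|<\infty$. We
write $\av{\cdot}{\alpha}$ for the norm in $L^\alpha(B_r,dx/|B_r|)$,
and primes denote dual exponents. We make two assumptions about this
ball. The first is a Sobolev inequality with gain $\sigma>1$:
\begin{equation}\label{sob}
\av{v}{p\sigma}\le C_1\big(r\av{Dv}{p}+\av{v}{p}\big)
\qquad\text{for all }v\in\Lip_0(B_r).
\end{equation}
The second is that, for some $\tau\in(0,1)$ and
$p\sigma'<s^*\le\infty$, there is a function $\eta$ with
\begin{equation}\label{cut}
\eta\in\Lip_0(B_r),\qquad 0\le\eta\le1,\qquad
\eta=1\text{ on }B_{\tau r},\qquad r\av{D\eta}{s^*}\le C_2.
\end{equation}
Define $s\in[1,\sigma)$ by $s^*=s'p$.

\begin{thm}\label{main}
Assume \eqref{struct}, \eqref{sob} and \eqref{cut}, and let
$(u,\nabla u)\in W^{1,p}_Q(\Omega)$ be a weak solution of \eqref{eq}.
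For $k>0$ and $\epsilon_1,\epsilon_2,\epsilon_3\in(0,1]$, put
\begin{gather*}
\bar u=|u|+k,\qquad \bar b=b+k^{1-p}e,\qquad \bar h=h+k^{-p}g,\qquad
\bar d=d+k^{1-p}f,\\
\bar c=c^{\frac p{p+1-\psi}}\,\bar u^{\frac{p(\psi-p)}{p+1-\psi}},
\qquad q_i=\frac{p\sigma'}{p-\epsilon_i},\\
\bar Z=1+r^{p-1}\av{\bar b}{p'\sigma'}
+\big(r^p\av{\bar c}{q_1}\big)^{\frac1{\epsilon_1}}
+\big(r^p\av{\bar h}{q_2}\big)^{\frac1{\epsilon_2}}
+\big(r^p\av{\bar d}{q_3}\big)^{\frac1{\epsilon_3}}.
\end{gather*}
Then
\begin{equation}\label{est}
\|\bar u\|_{L^\infty(B_{\tau r})}\le C\bar Z^{\Psi_0}\av{\bar u}{sp},
\qquad \Psi_0=\frac{\sigma}{\sigma-s},
\end{equation}
where $C$ depends only on
$p,a,\psi,\sigma,s,\epsilon_1,\epsilon_2,\epsilon_3,C_1$ and $C_2$.
\end{thm}

\begin{rem}\label{misprint}
In the arXiv version of \cite{MRW1}, the statement of Theorem 1.2 has
$\Psi_0=s/(\sigma-s)$. This is a misprint: the proof there ends with
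$\Psi_0=\sum_{j\ge0}(s/\sigma)^j=\sigma/(\sigma-s)$, which is the value
in \eqref{est}. In the Appendix we show that the estimate with the
printed exponent is false, and that $\sigma/(\sigma-s)$ is best
possible in the Euclidean case with $p=2$ and $s=1$.
\end{rem}

\begin{rem}
With this correction, Theorem \ref{main} contains
\cite[Theorem 1.2]{MRW1}. There, $\psi$ is confined to
$[p,p+1-\sigma^{-1})$, the coefficients obey standing integrability
conditions, and every small ball is assumed to support \eqref{sob} and
an infinite sequence of cutoff functions, the first of which satisfies
\eqref{cut}. It is further assumed that, for some $t\ge1$ and on every
small ball, these functions satisfy $D\eta\in L^{pt}$ and
$W^{1,p}_Q(\Omega)$ maps boundedly into $L^{pt'}$.

The last two conditions are not needed for \eqref{est}. When they hold,
and $B_{r/\tau}$ is one of the admissible balls as in \cite{MRW1}, they
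show that $\av{\bar u}{sp}$ is finite. Indeed, if $\tilde\eta$ is a
cutoff function for $B_{r/\tau}$ and $\phi_i$ is as in \eqref{rep},
then $D(\tilde\eta\phi_i)$ is bounded in $L^p$ by H\"older's
inequality. The Sobolev inequality on $B_{r/\tau}$ and Fatou's lemma
give $u\in L^{p\sigma}(B_r)$.
\end{rem}

The idea of the proof is to cut off first and truncate afterwards. We
work with the single function $w=\eta^mu$, where $m$ is large and
fixed. Testing the equation with $\eta^{m(p-1)}(w-l)_+$ gives an energy
estimate in which all coefficients and cutoff errors form one
potential, multiplied by the singular factor $\eta^{-p}$. On the set
$\{w>l\}$ this factor is at most $(u/l)^{p/m}$, which is harmless when
$m$ is large. There is thus no need to shrink the ball or to raise the
exponent, and one differential inequality in $l$ bounds $w$. The power
of $\bar Z$ comes from multiplying Lebesgue measure by a constant.

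The individual devices are known. Passing to $|u|+k$ is due to Serrin
\cite{S}, and testing with truncations to De Giorgi \cite{DG} and
Stampacchia \cite{St}. Our last step is the argument of Ladyzhenskaya
and Ural'tseva \cite[Chapter 2, Lemma 5.1]{LU}; see also \cite{HS}. A
high power of a cutoff function is used to localize the Aleksandrov
maximum principle in \cite[Theorem 9.20]{GT}. From \cite{MRW1} we take
the idea of discarding the countably many levels which are attained on
sets of positive measure. None of these works is needed to read the
proof, which uses only integration theory and the calculus of Lipschitz
functions.

\section{\textbf{Preliminary Lemmas}}

In this section and the next, the hypotheses of Theorem \ref{main} are
in force and $C$ denotes constants with the dependence stated there.
Lebesgue spaces and level sets are taken in $B_r$. We assume that
$\bar Z<\infty$ and $\bar u\in L^{sp}$, since otherwise the right side
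of \eqref{est} is infinite.

\subsection{Weak solutions}
From now on $\tilde A$ and $B$ are evaluated at $(x,u,\nabla u)$. Since
$\bar u\ge k$, conditions \eqref{struct} give
\begin{equation}\label{str2}
\begin{gathered}
Du\cdot\tilde A\ge a^{-1}|Du|^p-\bar h\bar u^p,\qquad
|\tilde A|\le a|Du|^{p-1}+\bar b\bar u^{p-1},\\
\bar u|B|\le(3a)^{-1}|Du|^p+C(\bar c+\bar d)\bar u^p.
\end{gathered}
\end{equation}
For the last of these, apply Young's inequality to
$c\bar u\,|Du|^{\psi-1}$ and note that
$(c\bar u)^{p/(p+1-\psi)}=\bar c\,\bar u^p$.

We will twice use the following consequence of dominated convergence:
\begin{equation}\label{dc}
\text{if $\omega_i\to\omega$ boundedly a.e.\ and $X_i\to X$ in $L^p$,
then $\omega_iX_i\to\omega X$ in $L^p$.}
\end{equation}

\begin{lem}\label{approx}
Let $F,G\ge0$ satisfy $\bar uF\in L^p$ and $\bar uG\in L^1$. Then there
are $u_j\in\Lip_{loc}(\Omega)$ such that $u_j\to u$ a.e.\ in $B_r$ and
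$\mathcal N(u_j)\to0$, where
\[
\mathcal N(\phi)=\|D\phi-Du\|_{L^p}+\|(\phi-u)(1+F)\|_{L^p}
+\|(\phi-u)G\|_{L^1}.
\]
\end{lem}

\textbf{Proof:} Take $\phi_i$ as in \eqref{rep}, passing to a
subsequence so that $\phi_i\to u$ a.e. Let $T_M(t)=M\arctan(t/M)$. Both
$T_M$ and $T_M'$ are bounded and continuous, while $1+F\in L^p$ and
$G\in L^1$. By \eqref{dc} and dominated convergence,
$\mathcal N(T_M(\phi_i))$ therefore tends, as $i\to\infty$, to
\[
\|(T_M'(u)-1)Du\|_{L^p}+\|(T_M(u)-u)(1+F)\|_{L^p}+\|(T_M(u)-u)G\|_{L^1}.
\]
Since $|T_M'-1|\le1$ and $|T_M(u)-u|\le|u|$, this tends to $0$ as
$M\to\infty$, again by dominated convergence. Choose $u_j$ among the
functions $T_M(\phi_i)$ with $\mathcal N(u_j)\le2^{-j}$. This also
forces $u_j\to u$ a.e. $\qquad\Box$

\subsection{The test function}
Let $m\ge p'$ and $\zeta=\eta^m$, so that $\zeta$ and $\zeta^{p-1}$ are
Lipschitz. For $l>0$, define
\[
w=\zeta u,\qquad E_l=\{w>l\},\qquad v=(w-l)_+,\qquad
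Dv=\chi_{E_l}(\zeta Du+uD\zeta).
\]
Call $l$ \emph{regular} if $|\{w=l\}|=0$. All but countably many $l$
are regular.

\begin{lem}\label{test}
We have $w\in L^{p\sigma}$. If $l$ is regular, then $v$ and $Dv$
satisfy the inequality in \eqref{sob}, and
\begin{equation}\label{tested}
\int_{B_r}\Big(\big[\zeta^{p-1}Dv+vD(\zeta^{p-1})\big]\cdot\tilde A
+\zeta^{p-1}vB\Big)\,dx=0.
\end{equation}
\end{lem}

\textbf{Proof:} Since $\frac1{sp}+\frac1{s^*}=\frac1p$, Lemma
\ref{approx} applies with $F=|D\eta|$ and $G=0$. The functions
$\zeta u_j\in\Lip_0(B_r)$ tend to $w$ a.e.\ and in $L^p$, and
$D(\zeta u_j)\to\zeta Du+uD\zeta$ in $L^p$. So $w\in L^{p\sigma}$ by
\eqref{sob} and Fatou's lemma. Now $\zeta\bar u\in L^{p\sigma}$,
$\bar b\in L^{p'\sigma'}$ and $\bar c+\bar d\in L^{\sigma'}$, and hence
\eqref{str2} and H\"older's inequality give
\[
\zeta^{p-1}\tilde A\in L^{p'},\qquad \zeta^p\bar uB\in L^1.
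\]

We may therefore choose $u_j$ anew, with the same $F$ and with
$G=\zeta^p|B|$. Let $v_j=(\zeta u_j-l)_+\in\Lip_0(B_r)$. Then
$|v_j-v|\le\zeta|u_j-u|$. Since $l$ is regular, \eqref{dc} shows that
\[
Dv_j=\chi_{\{\zeta u_j>l\}}D(\zeta u_j)\to Dv\quad\text{in }L^p.
\]
Thus \eqref{sob} passes from $v_j$ to $v$ by Fatou's lemma. Identity
\eqref{tested} holds for $v_j$, being \eqref{weak} with
$\varphi=\zeta^{p-1}v_j$. Since
$\zeta|D(\zeta^{p-1})|\le mp\,\zeta^{p-1}F$, the integrands for $v_j$
and $v$ differ by at most
\[
\big(|Dv_j-Dv|+mp\,|u_j-u|F\big)\,\zeta^{p-1}|\tilde A|+|u_j-u|G,
\]
which tends to $0$ in $L^1$. $\qquad\Box$

\section{\textbf{Proof of Theorem \ref{main}}}

Put
\[
\epsilon_0=1-\frac{p\sigma'}{s^*}
=\sigma'\Big(\frac1s-\frac1\sigma\Big)\in(0,1],\qquad
q_0=\frac{p\sigma'}{p-\epsilon_0},\qquad q=\min_{0\le i\le3}q_i.
\]
As $q>\sigma'$, we can fix $m\ge p'$ and $\theta>0$ such that
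\begin{equation}\label{exps}
\frac1q+\frac1{ms}+p\theta+\frac1\sigma=1.
\end{equation}
We collect the coefficients in the potential $V=V_0+V_1+V_2+V_3$, where
\[
V_0=r^{-p}+|D\eta|^p+\bar b|D\eta|,\qquad V_1=\bar c,\qquad
V_2=\bar h,\qquad V_3=\bar d.
\]

\emph{Step 1.} We begin with the energy estimate. Let $l\ge k$ be
regular. The integrand in \eqref{tested} vanishes outside $E_l$. On
$E_l$ we have $\eta>0$ and $u>k$. There we set $X=\zeta|Du|$ and
$Y=\zeta\bar u/\eta$, so that
\[
v\le\zeta\bar u\le Y\le2w/\eta,\qquad \bar u|D\zeta|=m|D\eta|Y.
\]
The square bracket in \eqref{tested} equals
$\zeta^pDu+\zeta^{p-1}\big(u+(p-1)v/\zeta\big)D\zeta$, and the second
term has length at most $mp\,\zeta^{p-1}|D\eta|Y$. By \eqref{str2}, the
integrand is at least
\[
\frac1aX^p-\bar hY^p-mp|D\eta|Y\big(aX^{p-1}+\bar bY^{p-1}\big)
-\frac1{3a}X^p-C(\bar c+\bar d)Y^p.
\]
By Young's inequality this is at least $(3a)^{-1}X^p-CVY^p$, and so
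$\int_{E_l}X^p\,dx\le C\int_{E_l}VY^p\,dx$. Since
$|Dv|^p+r^{-p}v^p\le C(X^p+VY^p)$ on $E_l$, the Sobolev inequality for
$v$ yields
\begin{equation}\label{energy}
\av{v}{p\sigma}^p\le\frac{Cr^p}{|B_r|}\int_{E_l}V\eta^{-p}w^p\,dx.
\end{equation}

\emph{Step 2.} Next we scale $\bar Z$ away. Let
$\Lambda=\bar Z^{1/\epsilon_0}\ge\bar Z\ge1$. Then
\begin{equation}\label{Vi}
r^p\av{V_i}{q_i}\le C\Lambda^{\epsilon_i},\qquad i=0,1,2,3.
\end{equation}
For $i\ge1$ this is immediate from the definition of $\bar Z$. For
$i=0$, we have
$\frac1{q_0}=\frac1{p'\sigma'}+\frac1{s^*}\ge\frac p{s^*}$, so
H\"older's inequality and \eqref{cut} bound the left side by
$1+C_2^p+C_2\bar Z$.

Define
\[
d\nu=\Lambda^{p\sigma'}\frac{dx}{|B_r|},\qquad
W_i=\Big(\frac r\Lambda\Big)^pV_i,\qquad W=\sum_{i=0}^3W_i,
\]
and write
$\nn{\cdot}{\alpha}=\Lambda^{p\sigma'/\alpha}\av{\cdot}{\alpha}$ for
the norm in $L^\alpha(B_r,\nu)$. Because $\sigma'/\sigma=\sigma'-1$ and
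$p\sigma'/q_i=p-\epsilon_i$, estimates \eqref{energy} and \eqref{Vi}
become
\begin{equation}\label{scaled}
\nn{v}{p\sigma}^p\le C\int_{E_l}W\eta^{-p}w^p\,d\nu,\qquad
\nn{W_i}{q_i}\le C.
\end{equation}
Moreover $\sigma'/(s\epsilon_0)=\Psi_0$, so that
\[
L:=\nn{\bar u}{sp}=\bar Z^{\Psi_0}\av{\bar u}{sp}\ge k.
\]
We have to show that $\bar u\le CL$ a.e.\ in $B_{\tau r}$.

\emph{Step 3.} Let $l\ge L$ be regular and put $\mu(l)=\nu(E_l)$. On
$E_l$ we have $1\le\eta^{-m}\le\bar u/l$. Therefore
\begin{equation}\label{key}
\mu(l)\le\int_{E_l}\eta^{-msp}\,d\nu\le(L/l)^{sp}\le1.
\end{equation}
In particular $\nn{\eta^{-p}\chi_{E_l}}{ms}\le1$ and
$\nn{W\chi_{E_l}}{q}\le\sum_i\nn{W_i}{q_i}\le C$. Apply H\"older's
inequality in \eqref{scaled} to the factors $W$, $\eta^{-p}$, $1$,
$w^p$, with the exponents in \eqref{exps}. Since $w=v+l$ on $E_l$, we
obtain
\[
\nn{v}{p\sigma}\le C\mu(l)^\theta\nn{w\chi_{E_l}}{p\sigma}
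\le C\mu(l)^\theta\Big(\nn{v}{p\sigma}+l\mu(l)^{\frac1{p\sigma}}\Big).
\]
By \eqref{key}, the factor $C\mu(l)^\theta$ is at most $1/2$ when
$l\ge l_0:=C_0L$, for a large enough constant $C_0\ge1$. The norm of
$v$ is finite by Lemma \ref{test}, so it can be absorbed on the left.
Hence, for a.e.\ $l\ge l_0$,
\begin{equation}\label{ode}
I(l):=\int_{B_r}(w-l)_+\,d\nu
\le\mu(l)^{1-\frac1{p\sigma}}\nn{v}{p\sigma}\le Cl\mu(l)^{1+\theta}.
\end{equation}

\emph{Step 4.} It remains to integrate \eqref{ode}. The function
$I(l)=\int_l^\infty\nu(E_t)\,dt$ is Lipschitz and nonincreasing, with
$I'=-\mu$ a.e. By \eqref{key}, \eqref{ode} and continuity,
$I(l_0)\le Cl_0$. Suppose that $l_1>l_0$ and $I(l_1)>0$. With
$\beta=\theta/(1+\theta)$, inequality \eqref{ode} says that
\[
l^{\beta-1}\le-C\,I(l)^{\beta-1}I'(l)\qquad
\text{for a.e. }l\in(l_0,l_1).
\]
Integration gives
$l_1^\beta-l_0^\beta\le CI(l_0)^\beta\le Cl_0^\beta$, so $l_1\le CL$.
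Thus $w\le CL$ a.e., and in particular $u\le CL$ a.e.\ in $B_{\tau r}$.

We have used the equation only through \eqref{weak} and \eqref{str2}.
These are unchanged when $u,Du,\tilde A,B$ are replaced by their
negatives, so also $-u\le CL$ a.e.\ in $B_{\tau r}$. Since $k\le L$,
this proves \eqref{est}. $\qquad\Box$

\section{\textbf{Appendix}}

Here we give the example announced in Remark \ref{misprint}. It plays
no part in the proof above. Let $n\ge3$, $p=\psi=2$, $Q=\mathrm{Id}$
and $\Omega=\{|x|<6\}$, and let $\rho$ be the Euclidean distance. Take
$y=0$, $r=1$ and $\tau=1/2$. All the geometric hypotheses of
\cite{MRW1} hold with $\sigma=n/(n-2)$, $s^*=t=\infty$ and $s=1$.

For $\lambda\ge1$, let $u(x)=(1+\lambda^2|x|^2)^{-n}$. Differentiating
twice, we find that
\[
\frac{|\Delta u(x)|}{u(x)}\le d(x):=\frac{C_n\lambda^2}{1+\lambda^2|x|^2}.
\]
So $u$ solves \eqref{eq} with $A(x,z,\xi)=\xi$ and
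$B(x,z,\xi)=z\,\Delta u(x)/u(x)$, and \eqref{struct} holds with this
$d$, with $a=2$ and with $b=c=e=f=g=h=0$. Choose $k=\lambda^{-n/2}$ and
$\epsilon_1=\epsilon_2=\epsilon_3=1$, so that $q_3=n$. The substitution
$x\mapsto x/\lambda$ gives
\[
\bar Z=1+\av{d}{n}\le C\lambda,\qquad
\av{\bar u}{2}\le C\lambda^{-n/2},
\]
whereas $\|\bar u\|_{L^\infty(B_{1/2})}\ge u(0)=1$. If \eqref{est}
holds with an exponent $\Psi\ge0$ in place of $\Psi_0$, then
$1\le C\lambda^{\Psi-n/2}$ for all $\lambda\ge1$. Hence
$\Psi\ge n/2=\sigma/(\sigma-s)$, which excludes the value
$s/(\sigma-s)=(n-2)/2$.

\end{document}
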